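# The best remainder in weighted $L^1$ Hardy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the best constant of the remainder term in the $L^1$ Hardy inequality with weight $d^{1-s}$, where $d$ is the distance to the boundary of an open set in $\mathbb R^n$. For $s\ge2$ it equals $n-1$ times the infimum of the mean curvature, taken in the viscosity sense. This holds for every open set that is the interior of its closure, and for every open set if also $s>(n+1)/2$. Both restrictions on $s$ are sharp. For $1\le s<2$ we give sharp lower bounds, among them an estimate for the Cheeger constant.

## 1 Introduction

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be a nonempty open set and let $d(x):=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. If $-\Delta d\ge0$ in the sense of distributions, then Hardy's inequality

$$\int_\Omega|\nabla u|^p\,dx\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{d^p}\,dx,\qquad p>1,\tag{1.1}$$

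holds for all $u\in C_c^\infty(\Omega)$; see [BFT]. For $C^2$ domains the condition on $d$ is equivalent to mean convexity ([Gr], [LLL], [Ps]). Examples in [LLL] show that no negative lower bound on the mean curvature can replace it. It is nevertheless not necessary for (1.1), which holds with $p=2$ in some nonconvex plane sectors [D].

We study the $L^1$ inequality

$$\int_\Omega\frac{|\nabla u|}{d^{s-1}}\,dx\ge(s-1)\int_\Omega\frac{|u|}{d^s}\,dx+\lambda\int_\Omega\frac{|u|}{d^{s-1}}\,dx,\qquad s\ge1.\tag{1.2}$$

Let $\mathcal B_1(\Omega,s)$ be the supremum of the $\lambda\in\mathbb R$ for which (1.2) holds for all $u\in C_c^\infty(\Omega)$, with $\sup\emptyset=-\infty$. Psaradakis ([Ps]-Theorem A) proved that if $\Omega$ is a bounded $C^2$ domain with positive mean curvature $\mathcal H$, and $s\ge2$, then

$$(n-1)\min_{\partial\Omega}\mathcal H\le\mathcal B_1(\Omega,s)\le\frac{n-1}{|\partial\Omega|}\int_{\partial\Omega}\mathcal H\,dS.\tag{1.3}$$

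He computed $\mathcal B_1$ for balls and infinite strips. Weighted inequalities with $p>1$ have since been developed further (see for instance [GPP], [FLL]), but we know of no result narrowing the gap in (1.3).

We close this gap without assuming smoothness, boundedness or a sign of the curvature. We use the viscosity notion of mean curvature (compare [DLPV]-Definition 5.7). Take $y\in\partial\Omega$ and orthonormal coordinates $(x',x_n)$ centered at $y$. A *test graph* at $y$ is a $C^2$ function $g(x')$ with $g(0)=0$, $\nabla g(0)=0$, such that all points near $y$ with $x_n>g(x')$ lie in $\Omega$. Set

$$\underline{\mathcal H}(\Omega):=\inf\frac{\Delta g(0)}{n-1}\in[-\infty,\infty),$$

where the infimum is over all boundary points, coordinate systems and test graphs. For a $C^2$ domain this is $\inf_{\partial\Omega}\mathcal H$. We also put $\underline{\mathcal H}(\mathbb R^n):=+\infty$.

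**Theorem A** *Let $\Omega\subsetneq\mathbb R^n$ be open and let $s\ge2$. Suppose that $\partial\Omega=\partial\overline\Omega$, or that $s>(n+1)/2$. Then*

$$\mathcal B_1(\Omega,s)=(n-1)\underline{\mathcal H}(\Omega).\tag{1.4}$$

Thus the lower estimate in (1.3) is always an equality, and the upper one is an equality only for constant mean curvature. Moreover, in contrast with (1.1), inequality (1.2) with $\lambda=0$ characterizes mean convexity.

**Corollary** *Under the assumptions of Theorem A, the following are equivalent for $\lambda\in\mathbb R$:*

*(a) inequality (1.2) holds for all $u\in C_c^\infty(\Omega)$;*

*(b) $-\Delta d\ge\lambda$ in $\Omega$ in the sense of distributions;*

*(c) $(n-1)\underline{\mathcal H}(\Omega)\ge\lambda$.*

For each $2\le s\le(n+1)/2$, formula (1.4) fails in $\mathbb R^n\setminus\{0\}$ (Example 3.6). The next theorem shows that such thin pieces of boundary are the only obstruction. Write $S$ for the $(n-1)$-dimensional Hausdorff measure and define the open set

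$$\Omega^*:=\{x\in\mathbb R^n:\ S(B_r(x)\setminus\Omega)=0\text{ for some }r>0\}\supset\Omega.$$

**Theorem B** *Let $\Omega\subsetneq\mathbb R^n$ be any open set, $s\ge2$ and $\lambda\in\mathbb R$. Suppose that each point of $\partial\Omega$ has a neighborhood $U$ such that (1.2) holds for all $u\in C_c^\infty(\Omega\cap U)$. Then:*

*(i) $d^{-q}\in L^1_{loc}(\Omega^*)$ for all $0<q<2s-1$. Hence nonempty compact subsets of $\Omega^*\setminus\Omega$ have upper Minkowski dimension at most $n+1-2s$, and $\Omega^*=\Omega$ if $s>(n+1)/2$.*

*(ii) $\lambda\le(n-1)\underline{\mathcal H}(\Omega^*)$.*

Part (i) is in the spirit of the dimension dichotomies of [KZ] and [LV], which concern Hardy inequalities with unspecified constants. Here the value $s-1$ of the constant produces the exponent $2s-1$.

Below $s=2$ the constant is no longer given by the curvature. Indeed, $\mathcal B_1(\Omega,1)$ is the Cheeger constant $h(\Omega)$.

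**Theorem C** *Let $1\le s<2$ and let $\Omega$ be open, with $R:=\sup_\Omega d<\infty$ and $\underline{\mathcal H}:=\underline{\mathcal H}(\Omega)>-\infty$.*

*(i) If $\underline{\mathcal H}>0$, then $\mathcal B_1(\Omega,s)\ge(n+1-s)\underline{\mathcal H}$.*

*(ii) The estimate*

$$\mathcal B_1(\Omega,s)\ge(n-1)\underline{\mathcal H}+\frac{2-s}R\tag{1.5}$$

*holds in each of the following cases: (a) $\underline{\mathcal H}\le0$; (b) $\Omega$ is of class $C^2$ and $s=1$; (c) $\Omega$ is of class $C^2$ and convex.*

*(iii) Equality holds in (1.5) for $\Omega=B_R^k\times\mathbb R^{n-k}$, $1\le k\le n$, where $B_R^k$ is a ball in $\mathbb R^k$. That is, $\mathcal B_1=(k+1-s)/R$.*

In particular, for $s<2$ formula (1.4) fails in *every* bounded $C^2$ domain. Case (b) states that

$$h(\Omega)\ge(n-1)\underline{\mathcal H}+\frac1R,$$

with equality for balls, round cylinders and strips. This improves the bound $h(\Omega)\ge(n-1)\underline{\mathcal H}$ of [Ps]-Corollary 4.6. Since $1/R\ge\underline{\mathcal H}$, it also improves the bound $h(\Omega)\ge n\underline{\mathcal H}$ given by the usual Laplacian comparison. We do not know whether (1.5) holds outside the cases listed.

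Section 2 contains the sufficient conditions for (1.2), which are essentially known. The main argument is in §3, where an obstacle problem is used to prove Theorems A and B. Theorem C is proved in §4.

## 2 Lower bounds in general open sets

Throughout, $K:=\mathbb R^n\setminus\Omega$. Recall that $|\nabla d|=1$ a.e. in $\Omega$. By mollification, (1.2) extends from smooth to Lipschitz functions with compact support in the same open set. Each ball $B_{d(x)}(x)$ provides a test graph, so

$$\underline{\mathcal H}(\Omega)\,d\le1\quad\text{in }\Omega.\tag{2.1}$$

For $C^2$ domains the next lemma is due to [LLL]; for the viscosity setting compare [DLPV]-§5. We include a short proof.

**Lemma 2.1.** *If $\underline{\mathcal H}=\underline{\mathcal H}(\Omega)>-\infty$, then $-\Delta d$ is a Radon measure in $\Omega$, and*

$$-\Delta d\ge(n-1)\underline{\mathcal H},\qquad(1-\underline{\mathcal H}d)(-\Delta d)\ge(n-1)\underline{\mathcal H}.$$

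*Proof.* Fix $H<\underline{\mathcal H}$, so that $Hd<1$ by (2.1). Let $\varphi\in C^2$ touch $d$ from below at $x_0\in\Omega$, and put $t=d(x_0)$. Choose coordinates with $0\in K$ and $x_0=te_n$. Since $\varphi(x)\le|x|$ near $x_0$, with equality at $x_0$, we have $\nabla\varphi(x_0)=e_n$ and $\varphi_{nn}(x_0)\le0$. The function

$$F(x):=\varphi\big((1-Ht)x',x_n+t\big)-t\sqrt{1+H^2|x'|^2}$$

is nonpositive on $K$ near $0$, because the subtracted term is the distance from $x$ to the argument of $\varphi$. Also $F(0)=0$ and $\nabla F(0)=e_n$. Hence $\{F=0\}$ defines a test graph $g$, and

$$(n-1)H\le\Delta g(0)=-(1-Ht)^2\Delta_{x'}\varphi(x_0)+(n-1)H^2t.$$

It follows that

$$-\Delta d\ge\frac{(n-1)H}{1-Hd}$$

in the viscosity sense. The right hand side is locally Lipschitz, so locally it equals $-\Delta\psi$ with $\psi\in C^2$. Then $d-\psi$ is superharmonic, and the inequality holds in the sense of measures. Since $H/(1-Hd)\ge H$, both assertions follow on letting $H\uparrow\underline{\mathcal H}$. ∎

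Next we put the vector field method of [Ps] in a convenient form.

**Lemma 2.2.** *Let $s\ge1$ and let $Z$ be a measurable vector field in $\Omega$ with $|Z|\le1$. If the distribution*

$$\mu:=-\operatorname{div}Z-(s-1)\frac{1-Z\cdot\nabla d}d-\lambda$$

*is nonnegative, then $\mathcal B_1(\Omega,s)\ge\lambda$.*

*Proof.* Let $u\ge0$ be Lipschitz with compact support in $\Omega$. Testing $\mu$ with $ud^{1-s}$ gives

$$\int_\Omega\Big(\frac{|\nabla u|}{d^{s-1}}-(s-1)\frac u{d^s}-\lambda\frac u{d^{s-1}}\Big)dx=\int_\Omega\frac{|\nabla u|-Z\cdot\nabla u}{d^{s-1}}\,dx+\langle\mu,ud^{1-s}\rangle.\tag{2.2}$$

The right hand side is nonnegative. For general $u$ apply this to $|u|$. ∎

The choice $Z=\nabla d$ yields, for every open $\Omega\subsetneq\mathbb R^n$ and every $s\ge1$,

$$\mathcal B_1(\Omega,s)\ge(n-1)\underline{\mathcal H}(\Omega).\tag{2.3}$$

## 3 Proof of Theorem A and Theorem B

We minimize an unweighted energy among functions vanishing on $\{d\le t\}$. Inequality (1.2) forces the minimum $m(t)$ to satisfy $\int_0(m(t)-m(0))t^{-s}dt<\infty$, which for $s\ge2$ excludes linear growth. A translation argument then shows that $K$ has zero capacity near any point where the curvature bound fails.

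### 3.1 An obstacle problem

For $t>0$ let $\mathcal W_t$ be the set of locally Lipschitz functions $w:\mathbb R^n\to[0,1]$ vanishing on $\{d\le t\}$. Put $\mathcal W:=\bigcup_{t>0}\mathcal W_t$.

Let $a,\kappa\ge0$ be functions and $Y$ a vector field with $|Y|\le a$, all bounded, Borel and of bounded support. Then $N(\xi):=a|\xi|-Y\cdot\xi$ is nonnegative, subadditive and positively homogeneous in $\xi$. Define

$$E[w]:=\int_{\mathbb R^n}\big(N(\nabla w)+\kappa(1-w)\big)dx,\qquad m(t):=\inf_{\mathcal W_t}E,\qquad m(0):=\inf_{\mathcal W}E.$$

The function $m$ is bounded and nondecreasing, and $m(t)\downarrow m(0)$ as $t\downarrow0$.

**Lemma 3.1.** *Suppose that for some $\sigma>1$, some $C_0$ and all $w\in\mathcal W$,*

$$\int_\Omega w\Big((\sigma-1)\frac{N(\nabla d)}{d^\sigma}+\frac\kappa{d^{\sigma-1}}\Big)dx\le\int_\Omega\frac{N(\nabla w)}{d^{\sigma-1}}\,dx+C_0.\tag{3.1}$$

*Then*

$$(\sigma-1)\int_0^\infty\frac{m(t)-m(0)}{t^\sigma}\,dt\le C_0.$$

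*Proof.* Fix $\varepsilon>0$ and $w\in\mathcal W_\varepsilon$. For $t,h>0$ put $\theta_h=\min\{1,(d-t)_+/h\}$. Then $w\theta_h\in\mathcal W_t$ and

$$N(\nabla(w\theta_h))\le\theta_hN(\nabla w)+h^{-1}\mathbf 1_{\{t<d<t+h\}}\,wN(\nabla d).$$

Let $h\downarrow0$. By the co-area formula and Lebesgue's differentiation theorem, for a.e. $t$,

$$m(t)-E[w]\le\int_{\{d=t\}}wN(\nabla d)\,dS+\int_{\{d\le t\}}\big(\kappa w-N(\nabla w)\big)dx.$$

Multiply by $(\sigma-1)t^{-\sigma}$ and integrate over $(\varepsilon,\infty)$. Since $w$ and $\nabla w$ vanish a.e. on $\{d\le\varepsilon\}$, the co-area formula, Fubini's theorem and (3.1) give

$$(\sigma-1)\int_\varepsilon^\infty\frac{m(t)-E[w]}{t^\sigma}\,dt\le C_0.$$

Now let $E[w]\downarrow m(\varepsilon)$, and then let $\varepsilon\downarrow0$ using monotone convergence. ∎

We use the following classical fact ([EvG]-§5.6.3): a compact set $F\subset\mathbb R^n$ has $S(F)=0$ if and only if it has zero $1$-capacity. The latter means that there are compactly supported Lipschitz functions $0\le v_j\le1$, each equal to $1$ near $F$, with $\int|\nabla v_j|\,dx\to0$.

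**Lemma 3.2.** *For each compact $L\subset\Omega^*$ there are $w_j\in\mathcal W$ such that*

$$\int_L\big(|\nabla w_j|+1-w_j\big)dx\to0.\tag{3.2}$$

*Conversely, if such a sequence exists for a closed ball $L$, then the center of $L$ lies in $\Omega^*$.*

*Proof.* Take $\zeta\in C_c^\infty(\Omega^*)$ with $0\le\zeta\le1$ and $\zeta=1$ near $L$. The set $F=K\cap\operatorname{supp}\zeta$ has $S(F)=0$. With $v_j$ as above, put $w_j=\zeta(1-v_j)$. This function has compact support in $\Omega$. By Sobolev's inequality $v_j\to0$ in $L^{n/(n-1)}$, so (3.2) holds.

Conversely, take a cutoff $\zeta$ supported in $L$ and equal to $1$ near a smaller concentric closed ball $L'$. The functions $\zeta(1-w_j)$ show that $K\cap L'$ has zero $1$-capacity. ∎

### 3.2 The thin part of the boundary

**Proposition 3.3.** *Under the assumptions of Theorem B, $d^{-q}\in L^1_{loc}(\Omega^*)$ for $0<q<2s-1$.*

*Proof.* It suffices to work near a point $y\in\Omega^*\setminus\Omega$, which necessarily lies on $\partial\Omega$. Let $B\subset\subset\Omega^*\cap U$ be a ball centered at $y$, of radius less than $1$. Then $d<1$ in $B$, and $K\cap B$ is Lebesgue null.

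Let $\omega$ be a positive $C^1$ function on $(0,\infty)$ and put $\beta(t)=-t\omega'(t)/\omega(t)$. For a Lipschitz function $v\ge0$ with compact support in $\Omega\cap B$, insert $u=v\,d^{s-1}\omega(d)$ in (1.2). Since $s-1-|s-1-\beta|=\min\{\beta,2s-2-\beta\}$, we obtain

$$\int\min\{\beta(d),2s-2-\beta(d)\}\frac{\omega(d)}d\,v\,dx\le\int\big(|\nabla v|+|\lambda|v\big)\omega(d)\,dx.\tag{3.3}$$

We apply this three times. Below, $\zeta\in C_c^\infty(B)$ and $0\le\zeta\le1$.

*Step 1.* Take $\omega(t)=e^{-\sqrt t}$, so that $\beta(t)=\sqrt t/2$. Then

$$\int vd^{-1/2}dx\le2e\int(|\nabla v|+|\lambda|v)\,dx.$$

Choose $v=\zeta w_j$, with $w_j$ given by Lemma 3.2 for $L=\overline B$. Fatou's lemma shows that $d^{-1/2}\in L^1_{loc}(B)$.

*Step 2.* Take $\omega(t)=t^{-1/2}$ and $v=\zeta w$, where $w\in\mathcal W$ and $\zeta=1$ on a smaller concentric ball $B'$. Then (3.3) gives (3.1) with $\sigma=3/2$, $a=\kappa=\zeta$, $Y=0$ and

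$$C_0=\int\big(|\nabla\zeta|+(1+|\lambda|)\zeta\big)d^{-1/2}dx,$$

which is finite by Step 1. Lemma 3.2 gives $m(0)=0$. By Lemma 3.1 and the monotonicity of $m$, we get $m(t)=o(t^{1/2})$ as $t\downarrow0$. Since the gradient of a function in $\mathcal W_t$ vanishes a.e. on $\{d\le t\}$, there is a new sequence $w_j\in\mathcal W$ with

$$\int_{B'}\big(|\nabla w_j|d^{-1/2}+1-w_j\big)dx\to0.\tag{3.4}$$

*Step 3.* We may assume $3/2<q<2s-1$. For $\varepsilon>0$ take $\omega(t)=t^{-1/2}(t+\varepsilon)^{3/2-q}$. Then $1/2\le\beta\le q-1$, so the minimum in (3.3) is at least $c:=\min\{1/2,2s-1-q\}>0$. Now let $\zeta$ be supported in $B'$ and choose $v=\zeta^qw_j$. We get

$$c\int\zeta^qw_j\frac{\omega(d)}d\,dx\le C\int\zeta^{q-1}w_j\,\omega(d)\,dx+\varepsilon^{3/2-q}\int_{B'}|\nabla w_j|d^{-1/2}dx,$$

with $C>0$ independent of $j$ and $\varepsilon$.

In the first term on the right, the part where $d\le c\zeta/(2C)$ is at most half of the left hand side. Elsewhere $\zeta^{q-1}\omega(d)\le(\zeta/d)^{q-1}\le(2C/c)^{q-1}$. Let $j\to\infty$ using (3.4) and Fatou's lemma, and then let $\varepsilon\downarrow0$. This gives $\int\zeta^qd^{-q}dx<\infty$. ∎

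### 3.3 The curvature bound

**Proposition 3.4.** *Under the assumptions of Theorem B, $\lambda\le(n-1)\underline{\mathcal H}(\Omega^*)$.*

*Proof.* Suppose that $\Omega^*$ has a test graph $g$ at $0\in\partial\Omega^*$ with $\Delta g(0)<\lambda$. As $\Omega$ is dense in $\Omega^*$, we also have $0\in\partial\Omega$. Let $U$ be the corresponding neighborhood.

Replace $g$ by its second order Taylor polynomial plus $2b|x'|^2$, with $b>0$ so small that still $\Delta g(0)<\lambda$. Put $z:=x_n-g(x')$. Then

$$z\le-b|x'|^2\quad\text{at all points near }0\text{ outside }\Omega^*.\tag{3.5}$$

Define

$$X:=\frac{\nabla z}{|\nabla z|},\qquad k:=\lambda+\operatorname{div}X,\qquad N_0(\xi):=|\xi|-X\cdot\xi.$$

These do not depend on $x_n$. Moreover $N_0(\nabla z)=0$, $0\le N_0(\xi)\le2|\xi|$, and $k(0)=\lambda-\Delta g(0)>0$.

Fix $r\in(0,1/b)$ so small that $D:=\{|x'|\le2r,\ |z|\le2r\}$ is contained in $U$, and that (3.5) and $k>0$ hold on $D$. With $\delta:=br^2/4<r/4$ we have

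$$\big(D\cap\{z\ge-2\delta\}\big)\setminus\Omega^*\subset\{|x'|<r,\ z\le0\}.\tag{3.6}$$

Let $\phi=\phi_1(x')\phi_2(z)$ be a product of smooth functions with values in $[0,1]$. We take $\phi_1=1$ for $|x'|\le r$ and $\phi_1=0$ for $|x'|\ge2r$, and likewise $\phi_2=1$ for $z\le r$ and $\phi_2=0$ for $z\ge2r$. For $\tau\ge-2\delta$ set

$$e(w):=N_0(\nabla w)+k(1-w),\qquad E_\tau[w]:=\int_{\{z>\tau\}}\phi\,e(w)\,dx,$$

$$m_\tau(t):=\inf_{\mathcal W_t}E_\tau,\qquad M(\tau):=\inf_{\mathcal W}E_\tau.$$

Each $E_\tau$ is an energy of the type considered in §3.1. The function $M$ is bounded, nonnegative and nonincreasing.

*Step 1: use of the Hardy inequality.* Let $u\ge0$ be Lipschitz with compact support in $\Omega\cap U$. Combining (1.2) with $\int\operatorname{div}(ud^{1-s}X)\,dx=0$ gives

$$\int u\Big((s-1)\frac{N_0(\nabla d)}{d^s}+\frac k{d^{s-1}}\Big)dx\le\int\frac{N_0(\nabla u)}{d^{s-1}}\,dx.$$

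For $w\in\mathcal W$ take $u=w\phi\eta_j$, where $\eta_j=\min\{1,j(z-\tau)_+\}$. Since $N_0(\nabla\eta_j)=0$,

$$N_0(\nabla u)\le\eta_j\big(\phi N_0(\nabla w)+2|\nabla\phi|\big).$$

Letting $j\to\infty$, we obtain (3.1) for $E_\tau$, with $\sigma=s$ and

$$C_0=2\int_{\Omega\cap\{z>-2\delta\}}|\nabla\phi|\,d^{1-s}dx.$$

By (3.6), $\operatorname{supp}\nabla\phi\cap\{z\ge-2\delta\}$ is a compact subset of $\Omega^*$. Hence $C_0<\infty$ by Proposition 3.3, and Lemma 3.1 gives

$$(s-1)\int_0^\infty\frac{m_\tau(t)-M(\tau)}{t^s}\,dt\le C_0\qquad\text{for all }\tau\ge-2\delta.\tag{3.7}$$

*Step 2: the upper part of $D$ does not contribute.* We claim that

$$M(\tau)\le\int_{\{\tau<z<r/2\}}\phi_1\,e(w)\,dx\qquad\text{for all }w\in\mathcal W,\ \tau\ge-2\delta.\tag{3.8}$$

Take $w_j$ from Lemma 3.2 for $L=D\cap\{z\ge r/4\}\subset\Omega^*$. Let $\chi=\chi(z)$ be smooth and nondecreasing, equal to $0$ for $z\le r/4$ and to $1$ for $z\ge r/2$. Then $\hat w_j:=(1-\chi)w+\chi w_j\in\mathcal W$, and

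$$\nabla\hat w_j=(1-\chi)\nabla w+\chi\nabla w_j+(1-w)\chi'\nabla z-(1-w_j)\chi'\nabla z.$$

Since $N_0$ vanishes on the third term,

$$e(\hat w_j)\le(1-\chi)e(w)+C\big(|\nabla w_j|+1-w_j\big)\mathbf 1_L\quad\text{in }D.$$

Multiplying by $\phi$, integrating over $\{z>\tau\}$ and letting $j\to\infty$ proves (3.8). In particular, $M(\tau)=0$ for $\tau\ge r/2$.

*Step 3: translation.* Let $\tau\ge-\delta$, $0<h<\delta$ and $w\in\mathcal W_{2h}$. Since $d$ is $1$-Lipschitz, $w(\cdot+he_n)\in\mathcal W_h$. Apply (3.8) to this function at the level $\tau-h$. As $\phi_1$, $X$ and $k$ do not depend on $x_n$,

$$M(\tau-h)\le\int_{\{\tau<z<r/2+h\}}\phi_1\,e(w)\,dx\le E_\tau[w].$$

Thus $M(\tau-h)\le m_\tau(2h)$, and (3.7) implies

$$\int_0^\delta\frac{M(\tau-h)-M(\tau)}{h^s}\,dh\le C\qquad\text{for all }\tau\ge-\delta,$$

with $C$ independent of $\tau$. We now argue as in the criterion for constancy in [Br]. Integrate over $\tau\in(-\delta,r)$ and note that

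$$\int_{-\delta}^r\big(M(\tau-h)-M(\tau)\big)d\tau=\int_{-\delta-h}^{-\delta}M(\tau)\,d\tau\ge hM(-\delta).$$

We find $\int_0^\delta M(-\delta)h^{1-s}dh<\infty$. Since $s\ge2$, it follows that $M(-\delta)=0$.

*Step 4: conclusion.* Choose $w_j\in\mathcal W$ with $E_{-\delta}[w_j]\to0$. Both $N_0(\nabla w_j)$ and $1-w_j$ tend to $0$ in $L^1$ on $\{|x'|<r,\ |z|<\delta\}$. Let $\zeta\ge0$ be a smooth cutoff supported in this set, equal to $1$ near $0$. Integration by parts gives

$$\int\zeta|\nabla w_j|\,dx=\int\zeta N_0(\nabla w_j)\,dx+\int(1-w_j)\operatorname{div}(\zeta X)\,dx\to0.$$

By Lemma 3.2, $0\in\Omega^*$. This contradicts $0\in\partial\Omega^*$. ∎

*Proof of Theorem B.* Part (ii) is Proposition 3.4, and the first assertion of (i) is Proposition 3.3. Consequently, the $t$-neighborhood of a compact subset of $\Omega^*\setminus\Omega$ has volume $O(t^q)$ for every $q<2s-1$. This gives the dimension bound. If $s>(n+1)/2$, we may take $q=n$. As $d^{-n}\ge|x-y|^{-n}$ for $y\in K$, no point of $K$ then lies in $\Omega^*$. ∎

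*Proof of Theorem A and the Corollary.* If $\partial\Omega=\partial\overline\Omega$, every ball centered in $K$ contains a nonempty open subset of $K$, so $\Omega^*=\Omega$. If $s>(n+1)/2$ and (1.2) holds for some $\lambda$, then $\Omega^*=\Omega$ by Theorem B(i). In either case Theorem B(ii) shows that every admissible $\lambda$ is at most $(n-1)\underline{\mathcal H}(\Omega)$. Together with (2.3), this proves (1.4). It also proves (a)⇒(c), while (c)⇒(b)⇒(a) follow from Lemmas 2.1 and 2.2. ∎

**Remark 3.5.** Let $s\ge2$ and $\Omega^*\ne\mathbb R^n$. Since the hypothesis of Theorem B is local, $\lambda d^{1-s}$ in (1.2) cannot be replaced by any $V(d)$ with $t^{s-1}V(t)\to+\infty$ as $t\downarrow0$. Thus in no such set can the constant $s-1$, or the exponent $s-1$ in a positive remainder, be increased.

**Example 3.6.** Let $3\le k\le n$ and $\Omega=(\mathbb R^k\setminus\{0\})\times\mathbb R^{n-k}$. Then $\Delta d=(k-1)/d$, so $\underline{\mathcal H}(\Omega)=-\infty$ by Lemma 2.1. On the other hand, Lemma 2.2 with $Z=-\nabla d$ and $\lambda=0$ has $\mu=(k+1-2s)/d$. Therefore $\mathcal B_1(\Omega,s)\ge0$ for $s\le(k+1)/2$.

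Taking $k=n$ shows that the condition $s>(n+1)/2$ in Theorem A is sharp. Taking $s=(k+1)/2$ shows that the dimension $n+1-2s$ in Theorem B is attained.

## 4 Proof of Theorem C

For cases (b) and (c) we use a vector field that need not be parallel to $\nabla d$. It is the horizontal part of the inner normal to the union of the balls in $\mathbb R^{n+1}$ with center $(c,0)$ and radius $d(c)$. The upper boundary of this union is the *dome* of $\Omega$, familiar from hyperbolic geometry (see [Bi]). Our estimate of its curvature follows the convex envelope method of [ALL].

**Lemma 4.1.** *Let $\Omega$ be of class $C^2$, with $R<\infty$ and $\underline{\mathcal H}>-\infty$. There is a locally Lipschitz map $c:\Omega\to\Omega$ such that $\rho(x):=d(c(x))$ and $Z(x):=(c(x)-x)/\rho(x)$ satisfy*

$$|Z|<1,\qquad-\operatorname{div}Z\ge(n-1)\underline{\mathcal H}+\frac1\rho\quad\text{a.e. in }\Omega.$$

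*Proof.* Define

$$\Phi(x):=\sup_{c\in\mathbb R^n}\big\{2x\cdot c-|c|^2+d(c)^2\big\}=|x|^2+\sup_{c\in\mathbb R^n}\big\{d(c)^2-|x-c|^2\big\}.$$

This function is convex, and the supremum is attained because $d\le R$. Since $d(c)\le|y-c|$ for $y\in K$, we have $\Phi(y)\le|y|^2$ on $K$.

Fix $x\in\Omega$ and a maximizer $c$. Put $\rho=d(c)$, $p=(c-x)/\rho$ and $G=I-p\otimes p$. From $\rho^2-|x-c|^2\ge d(x)^2$ we get

$$\rho\ge d(x),\qquad|p|<1,\qquad G\ge\frac{d(x)^2}{R^2}I.\tag{4.1}$$

*Step 1: contact points.* We claim that $x$ lies in the convex hull of the compact set $\Pi:=\{y\in K:|y-c|=\rho\}$. Otherwise there is a vector $e$ with $e\cdot(x-y)>0$ on $\Pi$. Nearest points $y_t\in K$ to $c+te$ accumulate only on $\Pi$ as $t\downarrow0$. So for small $t>0$,

$$d(c+te)^2-|x-c-te|^2=|y_t-c|^2-|x-c|^2+2te\cdot(x-y_t)>\rho^2-|x-c|^2,$$

contradicting maximality.

We may therefore write $x=\sum_{i=0}^m\theta_iy_i$, with affinely independent $y_i\in\Pi$, $\theta_i>0$ and $\sum\theta_i=1$. The inner unit normal at $y_i$ is $\nu_i=(c-y_i)/\rho$, and $p=\sum\theta_i\nu_i$.

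Near $y_i$ the boundary consists of the points $y_i+\xi+g_i(\xi)\nu_i$ with $\xi\perp\nu_i$, where $g_i\in C^2$ vanishes at $0$ together with its gradient. We have

$$0\le|y_i+\xi+g_i(\xi)\nu_i-c|^2-\rho^2=A_i\xi\cdot\xi+o(|\xi|^2),\qquad A_i:=I-\rho D^2g_i(0).\tag{4.2}$$

Thus $A_i\ge0$ on $\nu_i^\perp$, and $\operatorname{tr}A_i\le(n-1)(1-\rho\underline{\mathcal H})$.

*Step 2: a second order upper bound.* Let $T=\operatorname{span}\{y_i-y_0\}$ and $V=T^\perp$. For $w\in V$ we have $w\cdot\nu_i=w\cdot p$ for all $i$. Hence the orthogonal projections $P_i$ onto $\nu_i^\perp$ satisfy

$$|P_iw|^2=Gw\cdot w,\qquad\sum\theta_iP_iw=Gw\qquad(w\in V).\tag{4.3}$$

For small $v\in T$, let $\theta_i(v)>0$ be the barycentric coordinates of $x+v$. For small $w\in V$, let $y_i(w)=y_i+P_iw+g_i(P_iw)\nu_i\in K$. By (4.3), the map

$$(v,w)\mapsto\sum\theta_i(v)y_i(w)$$

has differential $(v,w)\mapsto v+Gw$ at the origin. The spaces $T$ and $GV$ are orthogonal complements for the scalar product defined by $G^{-1}$. So the map is a $C^1$ diffeomorphism onto a neighborhood of $x$.

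The affine function $\ell(y)=2y\cdot c-|c|^2+\rho^2$ supports $\Phi$ at $x$, and $\Phi(y)-\ell(y)\le|y-c|^2-\rho^2$ on $K$. The convexity of $\Phi-\ell$ and (4.2) therefore give

$$0\le\Phi(x+\xi)-\ell(x+\xi)\le Q\xi\cdot\xi+o(|\xi|^2),\tag{4.4}$$

where the symmetric matrix $Q\ge0$ is defined by

$$Q\xi\cdot\xi=\sum_i\theta_i\,A_iP_iw\cdot P_iw\qquad\text{for }\xi=v+Gw.$$

Let $\{w_\alpha\}$ be a $G$-orthonormal basis of $V$. Together with a suitable basis of $T$, the vectors $Gw_\alpha$ form a $G^{-1}$-orthonormal basis of $\mathbb R^n$. By (4.3), for each $i$ the vectors $P_iw_\alpha$ are orthonormal. Consequently,

$$\operatorname{tr}(GQ)=\sum_i\theta_i\sum_\alpha A_iP_iw_\alpha\cdot P_iw_\alpha\le\sum_i\theta_i\operatorname{tr}A_i\le(n-1)(1-\rho\underline{\mathcal H}).\tag{4.5}$$

*Step 3: the divergence.* By (4.4), $\Phi$ is differentiable at $x$ with $\nabla\Phi(x)=2c$, so $c=c(x)$ is unique. By (4.1) and (4.5), $Q$ is bounded locally uniformly in $x$. So on each ball $B\subset\subset\Omega$, for large $C$, the symmetric second differences of $\Phi-C|x|^2$ at every point are negative for small increments. This function is therefore concave in $B$. A function that is both convex and semiconcave is $C^{1,1}$ (see [CS]-§3.3), so $c$ is locally Lipschitz.

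Wherever $c$ is differentiable, $Dc=\frac12D^2\Phi$ is symmetric, and $Dc\le Q$ by (4.4). Differentiating $\rho^2=\Phi-2x\cdot c+|c|^2$ gives $\nabla\rho=(Dc)p$. Hence, by (4.5),

$$\rho\operatorname{div}Z=\operatorname{tr}Dc-n-(Dc)p\cdot p=\operatorname{tr}(G\,Dc)-n\le-1-(n-1)\rho\underline{\mathcal H}.\qquad∎$$

*Proof of Theorem C.* (i) Take $Z=(1-\underline{\mathcal H}d)\nabla d$. Then $|Z|\le1$ by (2.1), and $(1-Z\cdot\nabla d)/d=\underline{\mathcal H}$. By Lemma 2.1,

$$-\operatorname{div}Z=\underline{\mathcal H}+(1-\underline{\mathcal H}d)(-\Delta d)\ge n\underline{\mathcal H}.$$

Lemma 2.2 gives the claim.

(ii) In case (a) take $Z=(1-d/R)\nabla d$. Then $(1-Z\cdot\nabla d)/d=1/R$ and

$$-\operatorname{div}Z\ge\frac1R+\Big(1-\frac dR\Big)(n-1)\underline{\mathcal H}\ge\frac1R+(n-1)\underline{\mathcal H}.$$

So (1.5) follows from Lemma 2.2.

In cases (b) and (c) take $Z$ from Lemma 4.1. Case (b) follows at once, since $\rho\le R$. In case (c) the function $d$ is concave in $\Omega$, so for a.e. $x$,

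$$\rho=d(c)\le d(x)+\nabla d(x)\cdot(c-x)=d+\rho\,Z\cdot\nabla d.$$

Thus $(1-Z\cdot\nabla d)/d\le1/\rho$, and

$$-\operatorname{div}Z-(s-1)\frac{1-Z\cdot\nabla d}d\ge(n-1)\underline{\mathcal H}+\frac{2-s}\rho\ge(n-1)\underline{\mathcal H}+\frac{2-s}R.$$

Lemma 2.2 applies again.

(iii) By scaling let $R=1$, so that $(n-1)\underline{\mathcal H}=k-1$. For $Z=(1-d)\nabla d=-(x_1,\dots,x_k,0,\dots,0)$ and $\lambda=k+1-s$, the distribution $\mu$ in Lemma 2.2 vanishes. Fix $0\le\zeta\in C_c^\infty(\mathbb R^{n-k})$, $\zeta\not\equiv0$, and take

$$u=\min\{1,(d-\varepsilon)_+/\varepsilon\}\,\zeta(x_{k+1}/j,\dots,x_n/j),$$

omitting the last factor if $k=n$. Since $s<2$, the function $d^{1-s}$ is integrable over $B_1^k$. So the right hand side of (2.2) is at most $Cj^{n-k}(\varepsilon^{2-s}+1/j)$. On the other hand, $\int ud^{1-s}dx\ge C^{-1}j^{n-k}$ for small $\varepsilon$. Letting $\varepsilon\downarrow0$ and $j\to\infty$ gives $\mathcal B_1=k+1-s$. ∎
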